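\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\floatname{algorithm}{Mechanism}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Rev}{\mathit{Rev}}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Short Proof of the Query Bounds for Bayesian Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who wants approximately optimal revenue must learn something about the players' value distributions. Chen, Li, Li and Lu measured this knowledge in value and quantile queries. For $n$ players, $m$ items and values in $[1,H]$, they showed that $\Theta(mn\log H)$ non-adaptive queries are necessary and sufficient in single-item, unit-demand and additive auctions, and they extended the upper bounds to unbounded distributions. We give a short proof of these results that takes only Myerson's payment formula from auction theory. The lower bound is a telescoping sum of incentive constraints. The upper bounds follow from three inequalities that both types of queries provide. The same proof gives the tight lower bound for adaptive queries and saves a factor of $m$ for additive players with unbounded values.

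\medskip\noindent
{\bf Keywords:} Bayesian auctions, revenue maximization, query complexity, simple mechanisms
\end{abstract}

\section{Introduction}

Revenue guarantees in Bayesian mechanism design usually start from a complete description of the prior. Chen, Li, Li and Lu \cite{CLLL} asked how little of that description will do. Their seller may ask an oracle for the probability that a value reaches a given price (a {\em value query}), or for the price that is reached with a given probability (a {\em quantile query}). He then runs a dominant-strategy incentive compatible (DSIC) auction. The benchmark is $\OPT$, the optimal Bayesian incentive compatible (BIC) revenue under full knowledge of the prior.

Their main result is that logarithmically many queries per distribution are necessary and sufficient. The query schemes are plain geometric grids, but the analysis is long and draws on much of the theory of multi-item auctions. In this work we derive the result directly from the incentive constraints.

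\subsection{Main Results}

Table~\ref{tab} lists what we prove. It covers every entry in the table of main results of \cite{CLLL}. In the numbering of their arXiv version, our Theorem~\ref{thm:lower} implies their Theorems 1--2, Theorem~\ref{thm:bounded} implies their Theorems 3--5, Theorem~\ref{thm:tail} implies their Theorems 6--8, and Theorems~\ref{thm:reglow} and~\ref{thm:regup} are their Theorems 9--10.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Auctions & Ratio & Bounded in $[1,H]$ & Small Tail\\ \hline
Succinct Sub-Additive & any $c>1$ & \multicolumn{2}{c|}{$\Omega(c^{-1}mn\log_c H)$ on $[1,H]$, even adaptively}\\ \hline
Single-Item & $1+\epsilon$ & $O(n\log_{1+\epsilon}H)$ & $O(n\ell)$\\ \hline
Unit-Demand & $21(1+\epsilon)$ & $O(mn\log_{1+\epsilon}H)$ & $O(mn\ell)$\\ \hline
Additive & $7(1+\epsilon)$ & $O(mn\log_{1+\epsilon}H)$ & $O(mn\ell)$\\ \hline
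Single-Item & $1+\epsilon$ & \multicolumn{2}{c|}{Regular: $\Omega(n/\epsilon)$ and $O(\frac n\epsilon\log\frac{2n}\epsilon)$}\\ \hline
\end{tabular}
\caption{Numbers of queries. Here $\ell=\lceil-\log_{1+\epsilon/3}h(\delta)\rceil$, where $h$ is the tail function and $\delta$ is any number in $(0,\frac{2\epsilon}{3(1+\epsilon)}]$. As in \cite{CLLL}, the coefficient of $mn\log_cH$ depends on $c$, and $H$ is large in terms of $n$, $m$ and $c$.}
\label{tab}
\end{table}

Two questions raised in \cite{CLLL} are answered along the way. Their adaptive lower bound is $\Omega(mn\log_{m\ln H}H)$, whereas ours matches the upper bound. Their small-tail bound for additive players has a factor $m^2$, whereas ours has $m$ and needs only the weaker of their two tail assumptions. Their ratios $24$ and $8$ also become $21$ and $7$, though we have not tried to optimize constants.

\subsection{Discussions}

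\subparagraph*{The Lower Bound.}
As in \cite{CLLL}, we hide profitable prices in an equal-revenue distribution. Their proof hides one such price and then makes three reductions: to one player, to additive values by a lemma of \cite{RW}, and to one item by a lemma of \cite{HN}. We let an independent random bit decide whether each price is profitable. Revenue then telescopes, up to the correlation between the allocation and the bits, and no reduction is needed. Bounding such a correlation by the chance of reading the bit is a standard device for decision trees; compare \cite{OS}.

\subparagraph*{The Upper Bounds.}
The six upper bounds for general distributions in \cite{CLLL} use revenue monotonicity and discretization \cite{DHP}, a prophet inequality in the copies setting \cite{KW}, the duality framework \cite{CDW}, and a randomized rounding and resampling coupling. We need none of these, because we never compare the optimal revenues of two priors. We bound the payments of an arbitrary BIC mechanism by expressions in the tail probabilities of single values, and these are exactly what the queries estimate.

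\subparagraph*{Borrowed Ideas.}
The two query grids, the scaling of thresholds for additive players, and the use of two nearby concave revenue curves in Section~\ref{sec:regular} come from \cite{CLLL}. The auctions are variants of known ones: Myerson's \cite{Mye}, sequential posted prices with their factor $27/4$ \cite{CHMS}, the lookahead auction \cite{Ron}, and second prices with entry fees \cite{Yao}. Lemma~\ref{lem:split} is a version of the benchmark of \cite{CDW} (see also \cite{CMS}), which we prove with the one-item restriction of \cite{HN}. Thresholds at the ex ante quantiles appear in \cite{CM}. The entry fee is analyzed by the core--tail method \cite{LY,BILW}, with Cantelli's inequality as in \cite{CDGM}.

\subsection{Other Related Works}

Hu, Huang, Shen and Wang \cite{HHSW} generalize quantile queries to targeted samples for a single item. Their analysis also rests on revenue monotonicity. Pricing queries, which reveal one purchase decision rather than a probability, are studied in \cite{PSTW,JTWZ}. For one additive buyer with a known prior, Huang \cite{Hua} recently obtained much better constants without duality. We do not use these results.

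\subsection{Future Directions}

The dependence of the query complexity on a large ratio $c$ is not determined here. Neither is the complexity when $H$ is small compared with $n$ and $m$.

\section{Preliminaries}

\subsection{Bayesian Auctions}

Player $i\in[n]$ has value $v_{ij}\ge0$ for item $j\in[m]$. The values $v_{ij}\sim\cD_{ij}$ are independent. His value $v_i(S)$ for a set $S$ is a public function of $v_i=(v_{ij})_j$. It is {\em succinct sub-additive} if it is monotone and sub-additive in $S$, with $v_i(\emptyset)=0$ and $v_i(\{j\})=v_{ij}$. We use only the consequence
\begin{equation}\label{eq:sub}
\max_{j\in S}v_{ij}\le v_i(S)\le\sum_{j\in S}v_{ij}.
\end{equation}
The two extremes are the {\em unit-demand} and {\em additive} valuations.

Mechanisms may be randomized, and the terms BIC and DSIC include individual rationality. When $i$ reports $v_i$ and the others are truthful, $\pi_{ij}(v_i)$ is the probability that he receives $j$, and $p_i(v_i)$ is his expected payment. Thus $\Rev(\cM)=\sum_i\E[p_i(v_i)]$. We write $\I$ for indicators and $a^+$ for $\max\{a,0\}$.

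We use Myerson's payment formula in a form saying that a one-dimensional mechanism is at best a lottery over posted prices.

\begin{lemma}[\cite{Mye}]\label{lem:pay}
Let $x:[0,\infty)\to[0,1]$ and $p$ satisfy $tx(t)-p(t)\ge\max\{0,tx(s)-p(s)\}$ for all $s,t\ge0$. Then each set $A_y=\{t:x(t)\ge y\}$ is upward closed, and
\[
p(t)\le tx(t)-\int_0^tx(s)\,ds=\int_0^1(\inf A_y)\,\I_{t\in A_y}\,dy,
\]
where empty sets contribute $0$.
\end{lemma}

We also use Cantelli's inequality: $\Pr[Z\le\E Z-a]\le\sigma^2/(\sigma^2+a^2)$ if $a>0$ and $Z$ has variance at most $\sigma^2$.

\subsection{Query Complexity}

For a value $v\sim D$, a value query $t$ returns $q(t)=\Pr[v\ge t]$, and a quantile query $u\in(0,1]$ returns $V(u)=\max\{t:q(t)\ge u\}$. Hence $V(u)\ge t$ if and only if $u\le q(t)$. All queries precede the bidding. They are {\em adaptive} if they may depend on earlier answers.

We generate the values as $v_{ij}=V_{ij}(u_{ij})$, with the $u_{ij}$ independent and uniform on $(0,1]$. Subscripts are dropped when they are fixed.

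\section{Lower Bounds}

One argument handles all succinct sub-additive valuations and both kinds of queries, adaptive or not.

\begin{theorem}\label{thm:lower}
Let $c>1$ and $n,m\ge1$, and let $H$ be sufficiently large. Fix any succinct sub-additive valuation functions. If a BIC (in particular, a DSIC) mechanism $\cM$ makes at most
\[
Q=\frac{mn\log_cH}{100c}
\]
adaptive value and quantile queries, then $\Rev(\cM)<\OPT/c$ on some instance with item values in $[1,H]$.
\end{theorem}

We first describe the distributions. Put $B=H^{1/4}$ and $k=\lfloor\frac16\log_cH\rfloor$. For $z\in\{0,1\}^k$, the distribution $D^z$ is supported on $t_0=1$ and the {\em high} values $t_1<\dots<t_k\le H$, where
\[
t_l=B^2c^{3l},\qquad q_l:=q(t_l)=c^{2z_l-3l}/B\qquad(1\le l\le k).
\]
A value is high with probability at most $1/B$, and the price $t_l$ earns $t_lq_l=Bc^{2z_l}$.

Each query {\em reads} at most one bit of $z$. A value query in $(t_{l-1},t_l]$ returns $q_l$. A quantile query $u\in(c^{-3l}/B,\,c^{3-3l}/B]$ returns $t_l$ if $u\le q_l$, and $t_{l-1}$ otherwise. These answers depend only on $z_l$, and the answers to all other queries do not depend on $z$.

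\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give each pair $(i,j)$ its own string $z$, with all $mnk$ bits independently equal to $1$ with probability $1/k$. Asymptotic notation refers to $H\to\infty$ with $n,m,c$ fixed, so $k=o(B)$.

\subparagraph*{The optimal revenue.}
Post for each pair its most profitable high price, and let the players in turn buy at most one unsold item each. If $v_{ij}$ reaches its price and no other value is high, then $i$ buys $j$. Each string contains a $1$ with probability at least $1-1/e>0.63$. Averaging over the bits,
\begin{equation}\label{eq:opt}
\E[\OPT]\ge mnB\,\big(1+0.63(c^2-1)-o(1)\big).
\end{equation}

\subparagraph*{The revenue of $\cM$.}
Fix the bits and a player $i$. He pays at most $\sum_jv_{ij}$, and $\E[v_{ij}\I_{v_{ij}>1}]\le kBc^2$. So his types with no high value, or with at least two, contribute at most $m+m\cdot kBc^2\cdot(m/B)=O(k)$.

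Now fix $j$, and consider the type with value $t_l$ for $j$ and $1$ for every other item. Let $p_l$ be its expected payment and $x_l$ its probability of receiving $j$. Put $p_0=x_0=q_{k+1}=0$ and $\Delta_l=x_l-x_{l-1}$. By \eqref{eq:sub} and incentive compatibility (individual rationality when $l=1$),
\[
t_lx_l+m-p_l\ge t_lx_{l-1}-p_{l-1}.
\]
Summing by parts,
\[
\sum_{l=1}^k(q_l-q_{l+1})p_l=\sum_{l=1}^kq_l(p_l-p_{l-1})\le B\sum_{l=1}^kc^{2z_l}\Delta_l+mk.
\]
These $k$ types contribute the left side times the probability that the other values of $i$ equal $1$. That probability is $1-O(1/B)$, and the right side is $O(Bk)$ in absolute value. Since $\sum_l\Delta_l=x_k\le1$, their contribution is at most
\begin{equation}\label{eq:pair}
B\Big(1+(c^2-1)\sum_lz_l\Delta_l\Big)+O(k).
\end{equation}

\subparagraph*{Averaging over the bits.}
Fix the coins of $\cM$ and all bits except the bit $z_l$ of $(i,j)$. The runs with $z_l=0$ and $z_l=1$ agree until this bit is read. So either both read it, or both produce the same auction. The distribution of the other players' values does not depend on it either. Therefore conditioning on $z_l=1$ changes each of $\E x_l$ and $\E x_{l-1}$ by at most $\Pr[z_l\text{ is read}]$, and
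\[
\E[z_l\Delta_l]=\tfrac1k\,\E[\Delta_l\mid z_l=1]\le\tfrac1k\big(\E\Delta_l+2\Pr[z_l\text{ is read}]\big).
\]
Summed over $i$, $j$ and $l$, the right side is at most $(mn+2Q)/k=mn(0.12/c+o(1))$. By \eqref{eq:pair},
\[
c\,\E[\Rev(\cM)]\le mnB\,\big(c+0.12(c^2-1)+o(1)\big).
\]
As $c\le1+0.5(c^2-1)$, this is below \eqref{eq:opt} for large $H$. Some choice of the bits thus has $c\,\Rev(\cM)<\OPT$.
\end{proof}

\section{The Query Complexity for Bounded Distributions}

\subsection{The Value-Query Algorithm}

We first isolate what the seller needs to know. The definition lets him ignore an upper tail of mass $\eta$. Bounded distributions use $\eta=0$, and Section~\ref{sec:tail} uses $\eta>0$.

Let $\gamma>1$ and $0\le\eta<1$, and put $\hat q(t)=\Pr[v\ge t,\,u>\eta]=(q(t)-\eta)^+$. Let $D'$ be a distribution with finite support $T$, and write $q'$ and $V'$ for its two query functions. We call $D'$ a {\em $(\gamma,\eta)$-sketch} of $D$ if
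\begin{itemize}
\item[(S1)] $q'(t)\le q(t)$ for all $t\ge0$;
\item[(S2)] $q(t)\le\gamma q'(t)$ for all $t\in T$;
\item[(S3)] $\hat q(t)\le\gamma q'(t/\gamma)$ for all $t\ge0$.
\end{itemize}
Let $G_i$ be the event that $u_{ij}>\eta$ for all $j$, and let $\Rev_\eta(\cM)=\sum_i\E[p_i(v_i)\I_{G_i}]$. From now on, $\alpha=1$ for single-item auctions, $\alpha=21$ for unit-demand auctions and $\alpha=7$ for additive auctions. The following key lemma is proved in the next two subsections.

\begin{lemma}\label{lem:key}
From $(\gamma,\eta)$-sketches of all the $\cD_{ij}$, the seller can construct a DSIC mechanism $\cM'$ such that $\Rev_\eta(\cM)\le\alpha\gamma^3\Rev(\cM')$ for every BIC mechanism $\cM$. Both revenues are taken under the true prior.
\end{lemma}

\begin{theorem}\label{thm:bounded}
For every $\epsilon>0$ and values in $[1,H]$, there is a DSIC mechanism that makes at most $3mn\log_{1+\epsilon}H$ deterministic non-adaptive value queries and earns at least $\OPT/(\alpha(1+\epsilon))$.
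\end{theorem}

\begin{proof}
Let $\gamma^3=1+\epsilon$, and query each distribution at the powers of $\gamma$ in $(1,H]$. The answers determine the law $D'$ of the value rounded down to a power of $\gamma$. The rounded value lies in $[v/\gamma,v]$, and $q'=q$ on $T$. So $D'$ is a $(\gamma,0)$-sketch, and Lemma~\ref{lem:key} applies.
\end{proof}

Two facts about a single distribution will be used repeatedly. Define $\rho(x)=\max_{s\in T}s\min\{x,q'(s)\}$. Applying (S3) and rounding $t/\gamma$ up to $T$ gives
\begin{equation}\label{eq:rho}
t\min\{x,\hat q(t)\}\le\gamma^2\rho(x)\qquad(t\ge0,\ 0\le x\le1).
\end{equation}
Also, a nonempty upward closed set $A$ has $\Pr[v\in A,\,u>\eta]=\sup_{t\in A}\hat q(t)$, and so
\begin{equation}\label{eq:up}
(\inf A)\Pr[v\in A,\,u>\eta]\le\sup_{t\in A}t\hat q(t).
\end{equation}

\subsection{Single-Item Auctions and Unit-Demand Auctions}

For one item we run Myerson's auction for the sketches. Let $R_i$ be the least concave majorant of $\rho_i$ on $[0,1]$. It is nondecreasing and piecewise linear, with $R_i(0)=0$. Each maximal linear piece of positive slope ends at a point $(q_i'(s),sq_i'(s))$ with $s\in T_i$. The {\em score} $\psi_i(b)$ of a bid $b$ is the left slope of $R_i$ at $q_i'(s)$, where $s$ is $b$ rounded down to $T_i$. Bids below $\min T_i$ have score $0$.

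Thus $\psi_i$ is a nonnegative nondecreasing step function. If it jumps at $\tau$, then $\tau\in T_i$ and $R_i(q_i'(\tau))=\tau q_i'(\tau)$. Moreover, $\psi_i(V_i'(u))$ is the left slope of $R_i$ at $u$, and $V_i'\le V_i$ by (S1). Hence
\begin{equation}\label{eq:R}
R_i(a)=\int_0^a\psi_i(V_i'(u))\,du\le\E[\psi_i(v_i)\I_{u_i\le a}].
\end{equation}

\begin{algorithm}[H]
\caption{Single-Item Auctions}\label{mech:single}
\begin{algorithmic}[1]
\STATE Give the item to the player with the highest positive score, if any, breaking ties by index.
\STATE Charge him the lowest bid with which he would have won.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:key} for single-item auctions]
Mechanism~\ref{mech:single} is monotone with threshold payments, so it is DSIC. We compare both revenues with $W=\E[\max_i\psi_i(v_i)]$.

Fix the other players' bids. If $i$ can win, his threshold $\tau$ is a jump of $\psi_i$. With $v_i'$ drawn from his sketch, his expected payment is
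\[
\tau q_i(\tau)\ge\tau q_i'(\tau)=R_i(q_i'(\tau))=\E[\psi_i(v_i')\I_{v_i'\ge\tau}]\ge\gamma^{-1}\E[\psi_i(v_i)\I_{v_i\ge\tau}].
\]
The last step is (S2), since $\psi_i(b)\I_{b\ge\tau}$ is a nonnegative combination of the indicators $\I_{b\ge s}$, $s\in T_i$. Averaging and summing over $i$ gives $\Rev(\cM')\ge W/\gamma$.

Next, let $A$ be upward closed and $a=\Pr[v_i\in A]$. Then $\hat q_i\le a$ on $A$, and the events $v_i\in A$ and $u_i\le a$ agree almost surely. By \eqref{eq:up}, \eqref{eq:rho} and \eqref{eq:R},
\[
(\inf A)\Pr[v_i\in A,\,u_i>\eta]\le\gamma^2R_i(a)\le\gamma^2\E[\psi_i(v_i)\I_{v_i\in A}].
\]
Integrating over the sets $A_y$ of Lemma~\ref{lem:pay} gives $\Rev_\eta(\cM)\le\gamma^2\sum_i\E[\psi_i(v_i)\pi_i(v_i)]\le\gamma^2W$.
\end{proof}

Both multi-item settings use the next bound on one player's payment.

\begin{lemma}\label{lem:split}
Let $\pi(v)\in[0,1]^m$ and $p(v)$ satisfy $v\cdot\pi(v)-p(v)\ge\max\{0,v\cdot\pi(w)-p(w)\}$ for all $v,w\in[0,\infty)^m$. Given thresholds $\theta_j\ge0$, put
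\[
Y_j=(v_j-\theta_j)^+\I_{u_j>\eta},\qquad r_j=\sup_{t>\theta_j}t\hat q_j(t).
\]
Let $J$ be the first index maximizing $Y_j$, and $G$ the event that every $u_j>\eta$. Then
\begin{equation}\label{eq:split}
\E[p(v)\I_G]\le\sum_jr_j+\E\sum_j\pi_j(v)\min\{v_j,\theta_j\}+\E\sum_{j\ne J}\pi_j(v)Y_j.
\end{equation}
\end{lemma}

\begin{proof}
Put $p^j(v)=p(v)-\sum_{k\ne j}v_k\pi_k(v)$. On $G$ we have $v_k=\min\{v_k,\theta_k\}+Y_k$ for every $k$, and hence
\[
p(v)\le p^J(v)\I_{Y_J>0}+\sum_k\pi_k(v)\min\{v_k,\theta_k\}+\sum_{k\ne J}\pi_k(v)Y_k.
\]
This is individual rationality if $Y_J=0$, and follows from the definition of $p^J$ otherwise.

It remains to show $\E[p^j(v)\I_{G,\,J=j,\,Y_j>0}]\le r_j$. Fix $u_k>\eta$ for all $k\ne j$. The event then reads ``$u_j>\eta$ and $v_j\in C$'' for an upward closed set $C\subseteq(\theta_j,\infty)$. As functions of $v_j$, the pair $(\pi_j,p^j)$ satisfies the hypothesis of Lemma~\ref{lem:pay}. So the conditional expectation is at most
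\[
\int_0^1(\inf A_y)\Pr[v_j\in A_y\cap C,\,u_j>\eta]\,dy\le r_j,
\]
by \eqref{eq:up} applied to $A_y\cap C$.
\end{proof}

A {\em fractional matching} is a nonnegative $n\times m$ matrix whose row and column sums are at most $1$.

\begin{algorithm}[H]
\caption{Unit-Demand Auctions}\label{mech:ud}
\begin{algorithmic}[1]
\STATE Choose prices $t_{ij}\in T_{ij}$ and a fractional matching $y$ with $y_{ij}\le q'_{ij}(t_{ij})$ so as to maximize $L=\sum_{ij}t_{ij}y_{ij}$.
\STATE Independently for each pair, offer $j$ to $i$ at price $t_{ij}$ with probability $y_{ij}/(3\gamma q'_{ij}(t_{ij}))$.
\STATE In index order, each player buys a utility-maximizing unsold item among those offered to him, provided its utility is nonnegative.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:key} for unit-demand auctions]
Mechanism~\ref{mech:ud} is DSIC because no player affects his own menu. Call a pair {\em active} if its offer is made and $v_{ij}\ge t_{ij}$. Pairs are active independently, with probabilities in $[y_{ij}/(3\gamma),\,y_{ij}/3]$ by (S1) and (S2). An active pair trades if no other pair in its row or column is active, which has probability at least $(2/3)^2$. Thus $\Rev(\cM')\ge4L/(27\gamma)$.

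We may assume that $\cM$ gives each player at most one item. Indeed, keeping only the allocated item with the highest reported value preserves truthful utility and does not help a misreport. Then Lemma~\ref{lem:split} applies to each player, and $x_{ij}=\E[\pi_{ij}(v_i)]$ is a fractional matching.

Fix $i$ and take $\theta_j=\inf\{t\ge0:\hat q_j(t)\le x_j\}$, which is finite by (S3). Using \eqref{eq:rho} for $t>\theta_j$ and for $t\uparrow\theta_j$ gives
\[
r_j\le\gamma^2\rho_j(x_j)\qquad\text{and}\qquad\theta_jx_j\le\gamma^2\rho_j(x_j).
\]
The second term of \eqref{eq:split} is at most $\sum_j\theta_jx_j$. Since $\sum_j\pi_j\le1$, the third is at most the expected second largest $Y_j$. With $Z_j=\max_{k\ne j}Y_k$ (zero if $m=1$), this is at most $\sum_j\E[Z_j\I_{Y_j\ge Z_j}]\le\sum_jr_j$, because $Z_j$ is independent of $Y_j$ and $z\Pr[Y_j\ge z]\le r_j$ for all $z\ge0$. Altogether,
\[
\Rev_\eta(\cM)\le3\gamma^2\sum_{ij}\rho_{ij}(x_{ij})\le3\gamma^2L\le\tfrac{81}4\gamma^3\Rev(\cM').\qedhere
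\]
\end{proof}

\subsection{Additive Auctions}

Let $\beta_{ij}$ be the highest bid on item $j$ by a player other than $i$ (zero if $n=1$). From these numbers and the sketches, the seller computes
\[
r'_{ij}=\max_{s\in T_{ij},\,s>\beta_{ij}}sq'_{ij}(s),\qquad r'_i=\sum_jr'_{ij},\qquad \mu_i=\E\sum_j\min\{(v'_{ij}-\beta_{ij})^+,r'_i\}.
\]
An empty maximum is $0$, and the expectation is over independent draws $v'_{ij}$ from the sketches.

\begin{algorithm}[H]
\caption{Additive Auctions}\label{mech:add}
\begin{algorithmic}[1]
\STATE Choose auction (a), (b) or (c) with probability $3/7$, $2/7$ or $2/7$, respectively.
\STATE (a) Offer each item $j$ to each player $i$ at a price attaining $r'_{ij}$, if there is one.
\STATE (b) Sell each item in a second-price auction.
\STATE (c) Let $e_i=(\mu_i-\frac32r'_i)^+$. If the bids $b_{ij}$ of $i$ satisfy $\sum_j(b_{ij}-\beta_{ij})^+\ge e_i$, he pays the fee $e_i$ and buys each item with $b_{ij}>\beta_{ij}$ at price $\beta_{ij}$.
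\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:key} for additive auctions]
In (a) and (c), each player gets his best option from a menu set by the others, and only a strictly highest bidder can receive an item. So Mechanism~\ref{mech:add} is feasible and DSIC. Write $\Rev_a,\Rev_b,\Rev_c$ for the revenues of the three auctions. By (S1), $\Rev_a\ge\sum_i\E r'_i$.

\subparagraph*{The entry fee.}
Fix $i$ and the others' values. For $y>0$, let $g(y)=\sum_jq_j'(\beta_j+y)$, so that $g(y)\le r'/y$. The sum of independent terms $Z=\sum_j\min\{(v'_j-\beta_j)^+,r'\}$ has mean $\mu=\int_0^{r'}g(y)\,dy$ and variance at most $\int_0^{r'}2yg(y)\,dy\le2r'^2$. By Cantelli's inequality, $Z\ge e$ with probability at least $1/2$; this is trivial if $e=0$. By (S1), the true surplus $\sum_j(v_j-\beta_j)^+$ stochastically dominates $Z$. Hence $\Rev_c\ge\frac12\sum_i\E e_i$.

\subparagraph*{The first and third terms.}
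Keeping the $\beta_j$ fixed, apply Lemma~\ref{lem:split} to the interim rules $(\pi_i,p_i)$ of $\cM$ with $\theta_j=\gamma\beta_j$. By (S3), the first term of \eqref{eq:split} is at most $\gamma^2r'$.

For the third, let $N_y$ count the items with $Y_j\ge\gamma y$. By (S3), $\E N_y\le\gamma g(y)$. Now $\E(N_y-1)^+$ is at most $\E N_y$, and by independence it is also at most $\E\binom{N_y}2\le\frac12(\E N_y)^2$. Therefore
\[
\E\sum_{j\ne J}Y_j=\gamma\int_0^\infty\E(N_y-1)^+dy\le\gamma^2\!\int_0^{r'}\!g(y)\,dy+\gamma^3\!\int_{r'}^\infty\!\frac{r'^2}{2y^2}\,dy\le\gamma^3\Big(\mu+\frac{r'}2\Big)\le\gamma^3(e+2r').
\]
Averaged over the $\beta_j$ and summed over $i$, these two terms total at most $\gamma^3(3\Rev_a+2\Rev_c)$.

\subparagraph*{The second term.}
Fix $j$, and let $\tilde v$ be an independent copy of the whole value profile. Since $\beta_{ij}$ is independent of $v_i$, we may compute it from $\tilde v$ while running $\cM$ on $v$. The item goes to at most one player, so
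\[
\sum_i\E[\pi_{ij}(v_i)\min\{v_{ij},\gamma\beta_{ij}\}]\le\gamma\int_0^\infty\Pr[\exists\, i\ne k:\ v_{ij}\ge y,\ \tilde v_{kj}\ge y]\,dy.
\]
By symmetry, the integrand is at most
\[
2\Pr[\exists\, i<k:\ v_{ij}\ge y,\ \tilde v_{kj}\ge y]=2\Pr[\exists\, i<k:\ v_{ij}\ge y,\ v_{kj}\ge y].
\]
For the equality, condition on the first $i$ with $v_{ij}\ge y$: the later coordinates of $v$ and of $\tilde v$ still have the same law. The last probability integrates to the expected second highest value for $j$. So the second terms total at most $2\gamma\Rev_b$, and
\[
\Rev_\eta(\cM)\le\gamma^3(3\Rev_a+2\Rev_b+2\Rev_c)=7\gamma^3\Rev(\cM').\qedhere
\]
\end{proof}

\section{The Query Complexity for Unbounded Distributions}\label{sec:tail}

\subsection{The Small-Tail Assumption}

We use Small-Tail Assumption 2 of \cite{CLLL}, which their Assumption 1 implies. It concerns an optimal BIC mechanism $\cM^*$, with nonnegative payments as usual, and a known function $h:(0,1)\to(0,1)$. For every $\delta\in(0,1)$, the event that some $u_{ij}\le h(\delta)$ is assumed to contribute at most $\delta\cdot\OPT$ to the expected revenue of $\cM^*$. Outside that event every $G_i$ holds with $\eta=h(\delta)$, so
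\begin{equation}\label{eq:tail}
\Rev_{h(\delta)}(\cM^*)\ge(1-\delta)\OPT.
\end{equation}

\subsection{The Quantile-Query Algorithm}\label{sec:quantile}

Given $\gamma>1$ and $\eta\in(0,1)$, query the grid $1,\gamma^{-1},\dots,\gamma^{-k}$, where $k=\lceil\log_\gamma(1/\eta)\rceil$. Let $D'$ be the law of $V(\bar u)$, where $\bar u$ is the uniform variable $u$ rounded up to the grid.

Then $q'(t)=\Pr[\bar u\le q(t)]$ is $q(t)$ rounded down to the grid, or $0$ if $q(t)<\gamma^{-k}$. This gives (S1). If $q'(t)>0$ then $q(t)\le\gamma q'(t)$, and otherwise $\hat q(t)=0$. This gives (S2) and (S3). So $D'$ is a $(\gamma,\eta)$-sketch, whether or not $D$ has atoms.

\begin{theorem}\label{thm:tail}
Let $\epsilon>0$ and $0<\delta\le\frac{2\epsilon}{3(1+\epsilon)}$. Under the small-tail assumption, there is a DSIC mechanism that makes $mn(1+\lceil-3\log_{1+\epsilon/3}h(\delta)\rceil)$ deterministic non-adaptive quantile queries and earns at least $\OPT/(\alpha(1+\epsilon))$.
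\end{theorem}

\begin{proof}
Take $\gamma^3=1+\epsilon/3$ and $\eta=h(\delta)$. Combine Lemma~\ref{lem:key} with \eqref{eq:tail}, noting that $\gamma^3/(1-\delta)\le1+\epsilon$.
\end{proof}

The statements of \cite{CLLL} follow with $\delta=\frac{\epsilon}{10(1+\epsilon)}$ for additive auctions and $\delta=\frac{2\epsilon}{3(1+\epsilon)}$ otherwise.

\section{Single-Item Auctions with Regular Distributions}\label{sec:regular}

Only the last row of Table~\ref{tab} remains. A distribution is {\em regular} if its revenue curve $uV(u)$ is concave on $(0,1]$.

\subsection{Lower Bound}

\begin{theorem}\label{thm:reglow}
Let $0<\epsilon<1/64$. A DSIC mechanism making at most $n/(384\epsilon)$ non-adaptive value and quantile queries earns less than $\OPT/(1+\epsilon)$ on some regular single-item instance with $n$ players.
\end{theorem}

\begin{proof}
Put $w=64\epsilon$. For $z\in[\frac12,1)$ and $s=1/z-1$, let $D_0$ and $D_1$ have the concave revenue curves
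\[
f_0(u)=\min\{(1+w)su,\ 1-u\},\qquad f_1(u)=\min\{f_0(u),\ s(u+z)/2\}.
\]
Only quantile queries in $(\frac z{1+2w},z)$ and value queries in $(s,(1+w)s]$ distinguish them. Let $z$ range over the numbers $\frac12(1+2w)^r<1$ with $r=0,1,\dots$. There are at least $1/(3w)$ of these. Their quantile intervals are disjoint, and so are their value intervals, since consecutive values of $s$ differ by a factor of at least $1+2w$. The mechanism makes at most $n/(6w)$ queries. So for some $i$ and $z$, the queries about player $i$ distinguish $D_0$ from $D_1$ with probability at most $1/2$. Give him one of these two distributions, and give everyone else value $0$.

A price $t\le s$ earns $t/(1+t)$ under both distributions, and a price above $(1+w)s$ earns nothing. For $0\le a\le w$, the price $(1+a)s$ earns
\[
\frac{sz(1+a)}{1+(1-z)a}\ \text{ under }D_0,\qquad\frac{sz(1+a)}{1+2a}\ \text{ under }D_1.
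\]
The first expression increases in $a$ and the second decreases. Let $t^*=(1+w/2)s$. Prices at most $t^*$ under $D_0$, and prices at least $t^*$ under $D_1$, lose at least the respective fractions
\[
\frac{zw/2}{(1+w)(1+(1-z)w/2)}\ge\frac w{10}\qquad\text{and}\qquad\frac w{2+2w}\ge\frac w{10}
\]
of the optimal revenue. Let $x_b$ be the probability that $i$ wins with bid $t^*$ under $D_b$, so $|x_0-x_1|\le1/2$. By Lemma~\ref{lem:pay}, the mechanism loses fractions at least $x_0w/10$ under $D_0$ and $(1-x_1)w/10$ under $D_1$. One of these is at least $w/40>\epsilon$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:regup}
Let $0<\epsilon<1$. For regular single-item instances, there is a DSIC mechanism that makes $O(\frac n\epsilon\log\frac{2n}\epsilon)$ deterministic non-adaptive quantile queries and earns at least $\OPT/(1+\epsilon)$.
\end{theorem}

\begin{proof}
Run Mechanism~\ref{mech:single} on the sketches of Section~\ref{sec:quantile}, with $\gamma=1+\epsilon/8$ and $\eta=\epsilon/(8n^2)$. We have shown that it earns at least $W/\gamma$.

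For $a\ge\eta$, rounding $a$ down to the grid gives $aV_i(a)\le\gamma R_i(a)$. For $a<\eta$, concavity and nonnegativity of the revenue curve give $(1-\eta)aV_i(a)\le\eta V_i(\eta)$. An upward closed set $A$ of probability $a>0$ has $\inf A\le V_i(a)$. So by \eqref{eq:R},
\[
(\inf A)\,a\le\frac\gamma{1-\eta}R_i(\max\{a,\eta\})\le\frac\gamma{1-\eta}\E[\psi_i(v_i)\I_{v_i\in A\text{ or }u_i\le\eta}].
\]
By Lemma~\ref{lem:pay}, any BIC mechanism $\cM$ therefore earns at most $\frac\gamma{1-\eta}$ times the expectation of
\[
\sum_i\psi_i(v_i)\I_{i\text{ wins in }\cM\text{ or }u_i\le\eta}\ \le\ \max_i\psi_i(v_i)+\sum_k\I_{u_k\le\eta}\sum_{i\ne k}\psi_i(v_i).
\]
By independence, the right side has expectation at most $(1+n^2\eta)W$. Finally,
\[
\frac{\gamma^2(1+n^2\eta)}{1-\eta}=\frac{(1+\epsilon/8)^3}{1-\epsilon/8}\le1+\epsilon.\qedhere
\]
\end{proof}

\end{document}
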